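\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\allowdisplaybreaks

\begin{document}

\centerline{\Large \bf Superluminal neutrinos and pair emission in domain walls}
\vspace*{6.0ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We bound the time advance that a planar domain wall of arbitrary profile can
give to a neutrino. The tree-level probability of forward emission
$\nu\to\nu e^+e^-$ is computed exactly, including the electron mass, the $Z$
propagator and the interference between different depths in the wall.
Interference can make it much smaller than the integral of the local
Cohen--Glashow rate. We prove that, for pair masses below the $Z$ scale, it
never falls below the probability in a uniform medium with the same mean
squared index, apart from an explicit logarithmic edge term. This bound is
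asymptotically optimal. With the usual survival criterion, the event
KM3-230213A then limits the advance gained along its path to about $10^{-22}$~s
in a metre and $10^{-8}$~s in $50$~kpc, independently of the thickness,
layering, orientation and velocity of the wall.
\end{abstract}
\vspace*{4.0ex}

The KM3NeT collaboration has detected a neutrino, KM3-230213A, with an energy
of $220^{+570}_{-110}$~PeV \cite{KM3event}. Cohen and Glashow showed that a
neutrino faster than the electron loses energy by emitting $e^+e^-$ pairs
\cite{CG}. Requiring that this neutrino crossed $4\times10^{20}$~m within ten
decay lengths gives \cite{KM3limit}
\begin{equation}
c_\nu^2-1<1.8\times10^{-21}. \label{km3}
\end{equation}
The emission rate and its dependence on the weak vertex are studied in
\cite{BL,rates}, and recent analyses of such limits and of the allowed time
shifts are given in \cite{recent}. All of them treat a uniform background.

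Backgrounds that vary in space were proposed to explain the OPERA anomaly,
which later proved to be instrumental \cite{OPERA}. They include fields sourced
by the earth \cite{environment} and phases confined to dense matter \cite{HK}.
Wang, Wu and Yang \cite{WWY} used a domain wall. They computed the
neutrino--photon time difference for a kink, and noted that the SN1987A limit
\cite{Longo} is evaded if the wall is thin compared with the distance to the
supernova. Their only constraint was the time of flight. One can add pair
emission by integrating the uniform rate along the path, but this is justified
only when the background varies slowly over a formation length. In thin or
layered walls the amplitudes from different depths interfere, as in transition
radiation \cite{TR,nuTR,BM}. It is then not clear whether a suitable profile
can keep the time advance and suppress the emission.

In this letter, we determine how far the emission can be suppressed. We obtain
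an exact formula for an arbitrary profile, eqn.~(\ref{P}), and an optimal lower
bound on it, eqn.~(\ref{main}). This gives a limit on the time advance,
eqn.~(\ref{dt}), that does not depend on the profile. To our knowledge no such
limit has been derived before.

As in \cite{WWY}, the wall is a fixed scalar background $\phi(z)$, and a
species $a$ propagates in the metric
\begin{equation}
ds_a^2=dt^2-d\mathbf{x}_\perp^2-n_a^2\,dz^2,\qquad
n_a^2=1+\frac{g_a}{M^4}\,\phi'(z)^2 .
\end{equation}
That paper takes $\phi=\sigma\tanh(z/\Delta)$, $g_\nu=g$ and $g_\gamma=g'$. We
add the electron, of mass $m$, and the $Z$ boson. We let these two share one
metric, and redefine $z$ to be its proper length. The neutrino then has the
index $n=n_\nu/n_e$. From now on $n(z)$ is \emph{any} bounded positive function
with $1-n$ integrable. For an interval $I$ of length $L$ we write
\begin{equation}
\tau=\int_I(1-n)\,dz,\qquad \bar\epsilon=\frac1L\int_I(1-n^2)\,dz .
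\end{equation}
Here $\tau$ is the advance of the neutrino over a massless particle that follows
the electron metric. If the electron is not superluminal, $g_e\ge g'$, then
$\tau$ is at least the advance over the photon. We neglect the neutrino mass,
keep the neutral current only, and couple the $Z$ minimally to the conserved
neutrino current. Other vertices, and the case $g_e<g'$, are treated at the end.

The background is invariant under boosts along the wall. We may therefore work
in the frame where the wall is at rest and the incidence is normal. In this
frame the neutrino has energy $E=|p\cdot N|$, where $N^\mu$ is the unit normal
of the wall. The neutrino metric is flat in the coordinate
$\zeta(z)=\int_0^z n\,dz'$, so the exact modes are
\[
u(p)\,\exp\left[-ip^0t+i\mathbf{p}_\perp\cdot\mathbf{x}_\perp+ip_z\zeta(z)\right].
\]
Consider $\nu(p)\to\nu(p')+e^+e^-$, and let $q$ be the total momentum of the
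pair. Define
\[
K=p_z-p_z',\qquad k=q_z,\qquad s=q^2,\qquad Q^2=-(p-p')^2 .
\]
We count only final neutrinos that move forward, $0<K<E$. The others can only
increase the probability. Energy and transverse momentum are conserved, so
\begin{equation}
s+Q^2=K^2-k^2\equiv y .
\end{equation}

Put $U(z)=e^{iK\zeta(z)}$ and $b^\mu=\bar u(p')\gamma^\mu P_Lu(p)$. The
transition current density is $(nb^0,nb^1,nb^2,b^3)\,U$. For $k\ne K$ an
integration by parts gives
\begin{equation}
G(k)\equiv\int dz\,Ue^{-ikz}=\frac{K}{K-k}\int dz\,(1-n)\,Ue^{-ikz}, \label{G}
\end{equation}
where the last form serves as the definition. The Fourier transform of $nU$ is
thus $kG/K$, and that of the current is
\[
J^\mu=G(k)\left(\tfrac kK b^0,\tfrac kK b^1,\tfrac kK b^2,b^3\right),
\qquad q\cdot J=0 .
\]
The usual trace gives $-b\cdot b^*=2Q^2$ and $|b^3|^2=BK^2+Q^2$, with
$B=4E(E-K)/K^2$. Therefore
\begin{equation}
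-J\cdot J^*=|G|^2\left[\left(2-\frac{y}{K^2}\right)Q^2+By\right]. \label{JJ}
\end{equation}
Summing the squared amplitude over the spins and phase space of the pair
multiplies eqn.~(\ref{JJ}) by
\begin{equation}
\rho(s)=\frac{G_F^2\,s}{3\pi}\,
\frac{\frac12\beta(3-\beta^2)g_V^2+\beta^3g_A^2}
{\left|1-s/(M_Z^2-iM_Z\Gamma_Z)\right|^2},\qquad
\beta=\sqrt{1-\frac{4m^2}{s}} .
\end{equation}
Here $g_A=-\frac12$, $g_V=-\frac12+2\sin^2\theta_W$, and $\rho=0$ for
$s\le4m^2$. We write $(x)_+=\max(x,0)$. For $s\le M_Z^2$,
\begin{equation}
\frac{\rho(s)}{s}\ \text{is nondecreasing},\qquad
\rho(s)\ge\frac{G_F^2}{12\pi}\,(s-6m^2)_+ . \label{rho}
\end{equation}
The second property follows from $\beta^3\ge1-6m^2/s$.

The probability per crossing of a planar background is (see \cite{BM} for the
normalization)
\[
P=\frac1{2E}\int\frac{d^3p'}{(2\pi)^32E'}\int\frac{dk}{2\pi}\,
\rho(s)\,(-J\cdot J^*).
\]
Since $Q^2=2E(E'-p_z')$, we have $d^3p'/2E'=\pi\,dK\,dQ^2/2E$. At fixed $K$ and
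$k$ the range of $Q^2$ is $[0,y]$, and on this range $q^0=K-Q^2/2E$ is positive.
Integrating over $Q^2$ we find
\begin{align}
P&=\frac1{32\pi^2E^2}\int_0^EdK\int\frac{dk}{2\pi}\,W_K(K^2-k^2)\,|G(k)|^2,
\label{P}\\
W_K(y)&=\left(2-\frac y{K^2}\right)S(y)+By\,R(y),\nonumber
\end{align}
where $R(y)=\int_0^y\rho\,ds$ and $S(y)=\int_0^yR\,ds$. All three functions
vanish for $y\le4m^2$. No WKB, collinear or small-$(1-n)$ approximation has been
made.

As a check, take a slab of length $L$ with constant $n$ and $\epsilon=1-n^2$.
Eqn.~(\ref{G}) gives
\[
|G|^2=\frac{K^2(1-n)^2}{(K-k)^2}\;\frac{4\sin^2[(k-nK)L/2]}{(k-nK)^2}.
\]
The last factor, divided by $L$, tends to $2\pi\delta(k-nK)$. The rest of the
integrand in eqn.~(\ref{P}) is bounded and continuous. Hence, as $L\to\infty$,
\begin{equation}
\frac PL\to\Gamma(\epsilon)=\frac1{32\pi^2E^2}\int_0^EdK\,W_K(K^2\epsilon).
\label{Gamma}
\end{equation}
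For $g_V=0$, $\epsilon\ll1$ and $m^2\ll\epsilon E^2\ll M_Z^2$ this is
$\frac2{35}G_F^2E^5\epsilon^3/192\pi^3$. It agrees with model II of Bezrukov and
Lee \cite{BL}, which has the same vertex.

It is tempting to write $P=\int\Gamma(\epsilon(z))\,dz$ in general, but this is
not even a lower bound. Replace the slab by layers of period $h$, in which $1-n$
is larger by a factor $1/f$ on a fraction $f$ of each period and zero on the
rest. As $h\to0$, $\zeta$ converges uniformly and $1-n$ converges weakly to those
of the slab. By eqn.~(\ref{G}) and dominated convergence, $P$ tends to its value
for the slab. In the cubic regime the integral of the local rate is larger by
$1/f^2$. Interference can therefore remove almost all of the emission predicted
by the local rate.

We now show that it cannot remove more than this. Choose finitely many disjoint
intervals $I_j$, with lengths $L_j$ and means $\bar\epsilon_j$, and put
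\begin{equation}
\Lambda_j=17+2\pi\ln(1+EL_j),\qquad
y_j=K^2\bar\epsilon_j-\frac{K\Lambda_j}{L_j}.
\end{equation}
The key step is the following inequality, valid for every $0<r<K^2$:
\begin{equation}
\int\frac{dk}{2\pi}\,(K^2-k^2-r)_+\,|G(k)|^2\ \ge\ \sum_jL_j\,(y_j-r)_+ .
\label{lemma}
\end{equation}
It resembles Jensen's inequality. The difficulty is that $|G|^2$ is not
normalizable and depends on the whole profile. We localize it with a partition of
unity, in the way Lieb and Yau localized the relativistic kinetic energy
\cite{LY}. The proof has three steps.

\begin{enumerate}
\item Discard the intervals with $y_j\le r$. The remaining ones have $KL_j>17$,
because $\bar\epsilon_j<1$. Let $T_j$ vanish outside $I_j$, rise linearly to $1$
over a distance $1/K$ inside each end of $I_j$, and equal $1$ in between. Put
\[
T=\sum_jT_j,\qquad \chi=\sin\frac{\pi T}2,\qquad \tilde\chi=\cos\frac{\pi T}2 .
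\]
Let $a^2=K^2-r$ and $F(k)=(a^2-k^2)_+$. For square integrable $v$ define
\[
\mathcal F[v]=\int\frac{dk}{2\pi}F|\hat v|^2
=\iint dz\,dz'\,v^*(z)\,\check F(z-z')\,v(z').
\]
The kernel is $\check F(u)=2(\sin au-au\cos au)/\pi u^3$, so
$|\check F(u)|\le4K/\pi u^2$. Take $v=\eta(z/D)\,U$, where $\eta$ is smooth, has
compact support, satisfies $0\le\eta\le1$ and equals $1$ near the origin. Then
$(K-k)\hat v$ is the Fourier transform of
$[K(1-n)\eta+iD^{-1}\eta']\,U$. As $D\to\infty$ this converges in $L^2$ to
$K(1-n)U$. On the support of $F$ we have $K-k\ge K-a>0$. Therefore
$\mathcal F[v]$ tends to the left side of eqn.~(\ref{lemma}). We take $D$ so
large that $v=U$ on all the intervals.

\item We have
\[
0\le1-\chi(z)\chi(z')-\tilde\chi(z)\tilde\chi(z')
\le\frac{\pi^2}8\,[T(z)-T(z')]^2 .
\]
Since $|v|\le1$ and $\mathcal F[\tilde\chi v]\ge0$, it follows that
\[
\mathcal F[v]\ge\mathcal F[\chi U]
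-\frac{\pi K}2\iint dz\,dz'\,\frac{[T(z)-T(z')]^2}{(z-z')^2}.
\]
The $T_j$ are nonnegative with disjoint supports, so the cross terms in the
square are nonpositive. For a single $T_j$,
\[
\int dz\,[T_j(z+u)-T_j(z)]^2\le\min\{2Ku^2,\ 2|u|,\ 2L_j\}.
\]
These three bounds follow from $\int T_j'^2=2K$, from $\int|T_j'|=2$ with
$0\le T_j\le1$, and from $\int T_j^2\le L_j$. Dividing by $u^2$ and integrating
over $u$ gives $8+4\ln KL_j$. Thus
\[
\mathcal F[v]\ge\mathcal F[\chi U]-K\sum_j(4\pi+2\pi\ln KL_j).
\]

\item Now use $F\ge a^2-k^2$, Parseval's identity and
$|(\chi U)'|^2=\chi'^2+K^2n^2\chi^2$. They give
\[
\mathcal F[\chi U]\ge\int dz\left\{\chi^2\left[K^2(1-n^2)-r\right]-\chi'^2\right\}.
\]
On each interval $\int\chi'^2=\pi^2K/4$ and $\int(1-\chi^2)=1/K$. The square
bracket is at most $K^2$. Hence
\[
\mathcal F[\chi U]\ge\sum_j\left[L_j(K^2\bar\epsilon_j-r)-K(1+\pi^2/4)\right].
\]
Since $4\pi+1+\pi^2/4<17$ and $K<E$, eqn.~(\ref{lemma}) follows.
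\end{enumerate}

To apply this to eqn.~(\ref{P}) we need a convex function below $W_K$. For
$y\le\min(K^2,M_Z^2)$, eqn.~(\ref{rho}) gives $2R\le y\rho$ and $\rho'\ge0$, so
\[
W_K''=\left(2-\frac y{K^2}\right)\rho-\frac{2R}{K^2}+B(2\rho+y\rho')
\ge2\left(1-\frac y{K^2}\right)\rho\ge0 .
\]
Let $y_c=M_Z^2/3$. Define $\widetilde W_K$ on $y\le K^2$ to be $W_K$ below $y_c$
and the tangent to $W_K$ at $y_c$ above it. This function is convex and
nondecreasing, and by convexity it lies below $W_K$ for $y\le M_Z^2$. It remains
to check $M_Z^2\le y\le K^2$. Write $\rho_c=\rho(y_c)$. On $[y_c,3y_c]$ we have
$\rho(s)\ge\rho_cs/y_c$, and keeping only this range of $s$ gives
\[
R(y)\ge4y_c\rho_c,\qquad
\frac{S(y)}y\ge\int_{y_c}^{3y_c}\left(1-\frac s{3y_c}\right)\frac{\rho_cs}{y_c}\,ds
=\frac{10}9\,y_c\rho_c .
\]
On the other hand $W_K'(y_c)\le(2+B)R(y_c)+By_c\rho_c\le(1+\frac32B)\,y_c\rho_c$.
Therefore
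\[
W_K(y)\ge S(y)+ByR(y)\ge y\,W_K'(y_c)\ge\widetilde W_K(y),
\]
as required.

We can now write
$\widetilde W_K(y)=\int_0^{K^2}dr\,\widetilde W_K''(r)\,(y-r)_+$ with
$\widetilde W_K''\ge0$, and apply eqn.~(\ref{lemma}) for each $r$. This gives
$\int\frac{dk}{2\pi}W_K|G|^2\ge\sum_jL_j\widetilde W_K(y_j)$, and hence our main
result. \emph{For every profile, every energy and every choice of disjoint
intervals,}
\begin{equation}
P\ \ge\ \sum_j\frac{L_j}{32\pi^2E^2}\int_0^EdK\;
W_K\!\left(\min\left\{K^2\bar\epsilon_j-\frac{K\Lambda_j}{L_j},\
\frac{M_Z^2}3\right\}\right). \label{main}
\end{equation}
The right side does not depend on the profile outside the intervals, and depends
on the profile inside them only through the means. In particular, a subluminal
region elsewhere cannot cancel the emission.

The bound is asymptotically optimal. Take one interval and fix
$0<\bar\epsilon\le M_Z^2/3E^2$. As $L\to\infty$, the right side of
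eqn.~(\ref{main}) divided by $L$ tends to $\Gamma(\bar\epsilon)$. By
eqn.~(\ref{Gamma}) the uniform slab has the same limit. Thus
\begin{equation}
\lim_{L\to\infty}\ \inf_{n}\ \frac PL=\Gamma(\bar\epsilon), \label{optimal}
\end{equation}
where the infimum is over all profiles with mean $\bar\epsilon$ on an interval of
length $L$.

For applications it is convenient to have a closed form. Take one interval, let
$\epsilon_1=\min(\bar\epsilon,M_Z^2/3E^2)>0$ and $\xi=K/E$, and put
\[
Y=\left(K^2\epsilon_1-K\Lambda/L-6m^2\right)_+ .
\]
We may lower the argument of $W_K$ in eqn.~(\ref{main}) to
$K^2\epsilon_1-K\Lambda/L$. At this argument eqn.~(\ref{rho}) gives
$R\ge G_F^2Y^2/24\pi$ and $S\ge G_F^2Y^3/72\pi$, so
\[
W_K\ge\left(1-\frac{\epsilon_1}2\right)\frac{G_F^2}{36\pi}\,
\frac{\xi^2+6-6\xi}{\xi^2}\,Y^3 .
\]
The density $\frac{35}{12}\xi^4(\xi^2+6-6\xi)$ is normalized on $[0,1]$, with
$\langle\xi^{-1}\rangle=\frac{49}{36}$ and $\langle\xi^{-2}\rangle=\frac{49}{24}$.
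The ordinary Jensen inequality for this density yields
\begin{equation}
P\ge\left(1-\frac{\epsilon_1}2\right)\frac{G_F^2E^5L}{3360\pi^3}
\left(\epsilon_1-\frac{49m^2}{4E^2}-\frac{49\Lambda}{36EL}\right)_+^3 .
\label{closed}
\end{equation}

We next express this in laboratory quantities. Let $E_\nu$ be the laboratory
energy, $\ell$ the length of the path through the interval, and $\Delta t$ the
advance gained on it. A segment $\lambda p^\mu$ of the ray has $\ell=\lambda E_\nu$
and $L=\lambda E$, and the phase $E\tau=E_\nu\Delta t$ is invariant. Hence
$\ell=LE_\nu/E$ and $\Delta t=\tau E/E_\nu$. Suppose that $0\le1-n\le\delta_0<1$
on the interval, as in \cite{WWY}, and put $\kappa=1-\delta_0/2$. Then
$L\bar\epsilon\ge2\kappa\tau$ and $1-\epsilon_1/2\ge\kappa^2$. If $P\le P_0$,
eqn.~(\ref{closed}) gives $L\epsilon_1E/E_\nu\le\kappa^{-2/3}X$, where
\[
X=\left(\frac{3360\pi^3P_0\,\ell^2}{G_F^2E_\nu^5}\right)^{1/3}
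+\frac{49m^2\ell}{4E_\nu^2}+\frac{49\Lambda}{36E_\nu}.
\]
If $X<M_Z^2\ell/6E_\nu^2$, this excludes $\epsilon_1=M_Z^2/3E^2$, because
$\kappa^{-2/3}<2$. Then $\epsilon_1=\bar\epsilon$, and
\begin{equation}
\Delta t\le\frac{X}{2\kappa^{5/3}} . \label{dt}
\end{equation}
The orientation and velocity of the wall survive only in the logarithm $\Lambda$.
The factor $\kappa^{-5/3}$ is close to $1$ for $\delta_0\ll1$ and is always less
than $3.2$.

To compare with data we adopt the survival criterion $P_0=10$ of
\cite{KM3limit}, and apply it to the part of the path upstream of the detector.
With the energy and distance used in eqn.~(\ref{km3}), at normal incidence,
eqn.~(\ref{closed}) gives $\bar\epsilon\lesssim2.0\times10^{-21}$. Dropping the
assumption of uniformity thus costs almost nothing. Below we use the more
conservative $E_\nu=100$~PeV and take $\delta_0\ll1$. For $\ell\ge1$~m the
condition on $X$ holds and the term in $\Lambda$ is negligible, so
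\begin{equation}
\Delta t\lesssim8.9\times10^{-23}\,\text{s}\left(\frac{\ell}{1\,\text{m}}\right)^{2/3}
+5.4\times10^{-31}\,\text{s}\left(\frac{\ell}{1\,\text{m}}\right). \label{numbers}
\end{equation}
We apply this to three kinds of wall crossed by KM3-230213A.

\begin{enumerate}
\item A microscopic wall. The interval may extend into the vacuum, so we can
take $\ell=1$~m. The advance is below $10^{-22}$~s, however thin the wall is.

\item A stack of parallel walls, with any number and spacing of layers. The
total advance is below $9\times10^{-11}$~s over $100$~ly, and below
$1.3\times10^{-8}$~s over $50$~kpc if the source is at least that far away. The
time of flight from SN1987A allows about $10^4$~s over the latter distance,
along a different line of sight.

\item The kink of \cite{WWY}, at rest, with $g_e=g'$ and the earth in
$|z|<\Delta$. To first order $1-n=\delta_c/\cosh^4(z/\Delta)$, with
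$\delta_c=(g'-g)\sigma^2/2M^4\Delta^2$. A neutrino produced at $|z|>2\Delta$
crosses $\Delta<|z|<2\Delta$, where $\tau=0.051\,\delta_c\Delta$. Let $\theta$ be
its angle to the normal. For every $\Delta\ge10^4$~km, which covers all the
thicknesses considered in \cite{WWY}, eqn.~(\ref{numbers}) gives
$\delta_c\lesssim3\times10^{-15}/\cos^2\theta$. Unless the incidence is grazing,
this is about ten orders of magnitude below the value proposed there.
\end{enumerate}

Two assumptions about the couplings were made at the start. Both can be relaxed
by using eqn.~(\ref{lemma}) again.

\begin{enumerate}
\item The vertex is not minimal. Replace the factors $(n,n,n,1)$ in the current
by arbitrary functions $(w_0,w,w,w_3)$ whose differences from $1$ are square
integrable. The sum over pair states is a sum of nonnegative terms, one for each
polarization. The polarization normal to both the $z$-axis and
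$\mathbf q_\perp$ involves only $w$. It contributes $\rho(s)Q^2|G_w|^2$, where
$G_w$ is the Fourier transform of $wU$. So eqn.~(\ref{P}) holds as a lower bound
with $W_K|G|^2$ replaced by $S|G_w|^2$. Take one interval with $y_1>0$, and let
$\widetilde S$ be $S$ below $y_1$ and its tangent above. Then $\widetilde S$ is
convex, and $\widetilde S\le\min\{S,K^2R(y_1)\}$ for $y\le K^2$.
Eqn.~(\ref{lemma}), the triangle inequality and Parseval's identity give
\[
\left[\int\frac{dk}{2\pi}S\,|G_w|^2\right]^{1/2}\ge
\Big[L\,S(y_1)\Big]^{1/2}-\left[K^2R(y_1)\int(w-1)^2dz\right]^{1/2}.
\]
When $\rho\propto s$ and the edge term is negligible, the ratio of the second
term to the first is $[3\int(w-1)^2dz/L\bar\epsilon]^{1/2}$. This is
$O(\delta_0^{1/2})$ if $w-1=O(1-n)$ and the interval contains the wall. For
$\delta_0\ll1$ the first term gives $5/24$ of the rate for the minimal vertex.
The limit on $\Delta t$ is then weaker by at most $(24/5)^{1/3}\approx1.7$. In
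particular, no such vertex can cancel the leading term of the rate, a
possibility left open in \cite{BL}.

\item The electron is faster than the photon. The advance of the neutrino over
the photon is the sum of a neutrino--electron part and an electron--photon part.
The first is covered by eqn.~(\ref{main}). The second forces the process
$e\to e\gamma$. Let $z$ now be the proper length of the photon metric, let
$n=n_e/n_\gamma$, and let the electron have momentum $p$ and energy $E$. The
calculation above applies with $Q^2=y$ and $B=4p(p-K)/K^2$. The spin average
gives $-b\cdot b^*=2y-4m^2$ and $|b^3|^2=BK^2+y$, so that
\[
-J\cdot J^*\ge|G|^2\left[(1+B)y-4m^2\right]\ge|G|^2(1+B)(y-r),
\]
where $r=4m^2/B$. With $p'=p-K$, the kinematic minimum of $y$ is
$2(E\sqrt{p'^2+m^2}-pp'-m^2)$. This is at most $m^2K^2/pp'=r$, by the inequality
of the arithmetic and geometric means. Replacing $\rho(s)$ by
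$8\pi^2\alpha\,\delta(s)$ and the flux factor $1/2E$ by $1/2p$, we obtain from
eqn.~(\ref{lemma}) the photon yield
\[
N_\gamma\ge\frac{\alpha L}{4pE}\int_0^pdK\,(2p-K)^2
\left(\bar\epsilon-\frac{m^2}{p(p-K)}-\frac{\Lambda}{KL}\right)_+ .
\]
For soft photons this is the Frank--Tamm yield at the mean $\bar\epsilon$, less
the edge term. No choice of $g_e$ removes both processes. To turn this second
bound into a number one needs energetic electrons that cross the same wall.
\end{enumerate}

Finally, we state the limits of the argument. The inequalities are proved for
tree-level probabilities in a fixed planar background. The numerical limits also
use the customary survival factor $e^{-P}$, which we have not derived beyond
first order, and they concern only walls that KM3-230213A actually crossed.
Curved walls and networks of nonparallel walls are not covered. For a uniform
vacuum we do not improve on eqn.~(\ref{km3}). What is new is that a limit of the
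same strength holds for every profile.

In conclusion, a wall cannot hide a large neutrino time advance by being thin or
layered. Interference can reduce pair emission far below the integral of the
local rate, but only down to the uniform rate at the mean of $1-n^2$, as
eqns.~(\ref{main}) and (\ref{optimal}) show. The time advance through any planar
wall is then bounded by eqn.~(\ref{dt}) in terms of the neutrino energy and the
path length.

\end{document}
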